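# Detectability and exponential stability of the nonlinear filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Park recently proved exponential stability of the optimal filter for linear detectable models, under a Gaussian tail condition on the prior. We prove exponential stability for all globally Lipschitz models that satisfy a nonlinear detectability condition, and we show that this condition is necessary and sufficient for uniform exponential stability in Wasserstein distance. The main estimate is a pointwise bound on the ratio of two filter densities. It gives stability in total variation for arbitrary priors, and exponential rates in total variation, Wasserstein distance, relative entropy and every $\chi^p$-divergence under moment conditions. For linear models we obtain the optimal rate. We also show that the Nguyen–Park tail condition is necessary for $\chi^p$ with $p>1$, but not for the other distances.

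## 1. Introduction

Let $b:\mathbb R^d\to\mathbb R^d$ and $h:\mathbb R^d\to\mathbb R^{d'}$ be globally Lipschitz, and consider
$$dX_t=b(X_t)\,dt+dW_t,\qquad dY_t=h(X_t)\,dt+dV_t,\qquad Y_0=0, \tag{1}$$
with independent standard Brownian motions $W,V$. Constant nondegenerate noise covariances reduce to this case by linear changes of variables.

Write $\mathbb P^\mu$ for the law of the model with $X_0\sim\mu$, and $\mathcal Y_t=\sigma(Y_s:s\le t)$. The filter and the posterior of the initial state are
$$\pi_t^\mu=\mathbb P^\mu(X_t\in\cdot\mid\mathcal Y_t),\qquad \mu_t=\mathbb P^\mu(X_0\in\cdot\mid\mathcal Y_t).$$
A superscript $x$ stands for $\delta_x$. The observations are generated under $\mathbb P=\mathbb P^\lambda$, where the true initial law $\lambda$ is arbitrary.

We use the total variation norm $\|\cdot\|_{TV}$ (the $L^1$ norm of densities), the Wasserstein distances $\mathcal W_p$, the relative entropy $\mathrm{KL}$, and $\chi_p(\rho|\rho')=\|d\rho/d\rho'-1\|_{L^p(\rho')}$.

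### 1.1 Known results

Suppose first that $b(x)=Fx$ and $h(x)=Hx$, with $(F,H)$ detectable. Let $\Sigma\succ0$ solve $F\Sigma+\Sigma F^T+I=\Sigma H^TH\Sigma$, and put
$$F_*=F-\Sigma H^TH,\qquad B=-F-\Sigma^{-1},\qquad Q_\infty=\int_0^\infty e^{Bt}e^{B^Tt}\,dt .$$
Let $-\alpha<0$ be the spectral abscissa of $F_*$.

Ocone and Pardoux [OP] proved stability against bounded uniformly continuous test functions. The best quantitative result is due to Nguyen and Park [NP, Theorem 4.6 and Corollary 4.9]. They fix $x_0\in\mathbb R^d$ and assume that, for some $\beta>1$,
$$\int\exp\Big(\tfrac12(x-x_0)^T(\Sigma^{-1}-\beta^{-1}Q_\infty^{-1})(x-x_0)\Big)\mu(dx)<\infty. \tag{T}$$
They prove that $\chi_p(\pi^\mu_t|\pi_t^{N(x_0,\Sigma)})=O(e^{-(\alpha-\epsilon)t})$ almost surely, for all $p<\infty$ and $\epsilon>0$. They deduce the same rate in total variation and $\mathcal W_2$ for two priors satisfying (T).

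For nonlinear models, stability is known for ergodic signals; see [At, KV, vH3]. Detectability is understood on finite state spaces [vH1, Me]. For non-ergodic signals in $\mathbb R^d$, the results we know require special structure or an essentially invertible observation function:

- Stannat [St] obtains exponential rates for a class of gradient drifts. Whiteley [Wh] treats affine drifts with log-concave likelihoods.
- Douc, Gassiat, Landelle and Moulines [DGLM] obtain exponential rates in discrete time when each observation localizes the state.
- Van Handel [vH2] proves weak stability, without a rate, under uniform observability. He verifies this property for a class of bi-Lipschitz $h$. In his Remark 3.8 he asks for a generalization of detectability beyond linear models.
- Bui and Rubenthaler [BR] take $d=1$, linear $h\ne0$, bounded $b$ and $b'$, and comparable sub-Gaussian priors. They obtain a polynomial rate in expectation, which they believe is not sharp.

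### 1.2 New results

Let $\varphi_t$ be the flow of $\dot x=b(x)$, and set
$$O_T(x,x')=\Big(\int_0^T|h(\varphi_sx)-h(\varphi_sx')|^2ds\Big)^{1/2}.$$
Call $(b,h)$ **detectable** if there are $T,K>0$ and $\theta\in(0,1)$ such that
$$|\varphi_Tx-\varphi_Tx'|\le\theta|x-x'|+K\big(1+O_T(x,x')\big)\qquad\text{for all }x,x'. \tag{D}$$
This is a large-distance version of the incremental detectability of Sontag and Wang [SW]. It involves only the noiseless system. For linear models it is the usual notion (Section 1.3).

**Theorem 1.** *The following are equivalent.*

1. *$(b,h)$ is detectable.*
2. *There are $C,c,t_0>0$ such that $\mathbb E^x\,\mathcal W_1(\pi_t^x,\pi_t^{x'})\le Ce^{-ct}(1+|x-x'|)$ for all $x,x'$ and $t\ge t_0$.*

*If they hold, there are $C,\gamma>0$, depending only on $(b,h)$, and a random time $\tau$ with $\mathbb P(\tau>t)\le Ce^{-\gamma t}$, with the following property. The filters have densities which satisfy, almost surely, for all $t\ge\tau$ and all $x,x',y$,*
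$$\left|\log\frac{\pi_t^x(y)}{\pi_t^{x'}(y)}\right|\le Ce^{-\gamma t}\big(1+|x-X_0|^2+|x'-X_0|^2+|y-X_t|^2\big). \tag{2}$$

For general priors we use two classes. Write $\mu\in\mathcal M_r$ if $\mu_s(|x|^r)<\infty$ a.s. for some deterministic $s\ge0$. Write $\mu\in\mathcal G$ if $\mu_s(e^{\delta|x|^2})<\infty$ a.s. for some deterministic $s\ge0$ and $\delta>0$. Taking $s=0$ shows that these classes contain, respectively, all laws with a finite $r$-th moment and all sub-Gaussian laws.

**Theorem 2.** *Assume (D) and let $0<\gamma'<\gamma$. Then, almost surely:*

- *(a) $\|\pi_t^\mu-\pi_t^\nu\|_{TV}\to0$ for any probability measures $\mu,\nu$.*
- *(b) $\|\pi_t^\mu-\pi_t^\nu\|_{TV}=O(e^{-\gamma'rt/2})$ if $\mu,\nu\in\mathcal M_r$ and $0<r\le2$.*
- *(c) $\mathcal W_p(\pi_t^\mu,\pi_t^\nu)=O(e^{-\gamma't/(2p)})$ if $\mu,\nu\in\mathcal M_p$ and $p\ge1$.*
- *(d) $\mathrm{KL}(\pi_t^\mu|\pi_t^\nu)=O(e^{-\gamma't})$ if $\mu,\nu\in\mathcal M_2$.*
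- *(e) $\chi_p(\pi_t^\mu|\pi_t^\nu)=O(e^{-\gamma't})$ for every $p\in[1,\infty)$ if $\mu,\nu\in\mathcal G$.*

*Moreover, if $\lambda$ is sub-Gaussian and $\mu,\nu$ have a finite moment of some positive order, then $\mathbb E\|\pi_t^\mu-\pi_t^\nu\|_{TV}$ decays exponentially.*

The last assertion improves the polynomial rate of [BR] to an exponential one.

In the linear case let $\mathsf e(t)=\|e^{F_*t}\|$. For large $t$ this is of order $t^{j-1}e^{-\alpha t}$, where $j$ is the size of the largest Jordan block of $F_*$ whose eigenvalue has real part $-\alpha$.

**Theorem 3.** *For a linear detectable model, almost surely:*

- *(a) $\|\pi_t^\mu-\pi_t^\nu\|_{TV}=O(\mathsf e(t)^r)$ if $\mu,\nu\in\mathcal M_r$ and $0<r\le1$. Also $\mathcal W_p(\pi_t^\mu,\pi_t^\nu)=O(\mathsf e(t))$ if $\mu,\nu\in\mathcal M_p$ and $p\ge1$.*
- *(b) $\mathcal G$ is exactly the set of laws satisfying (T). For $\mu,\nu\in\mathcal G$ and $p<\infty$, we have $\chi_p(\pi_t^\mu|\pi_t^\nu)=O(\mathsf e(t))$.*
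- *(c) If (T) fails, then $\chi_p(\pi_t^\mu|\pi_t^{N(x_0,\Sigma)})=\infty$ for all $t>0$ and $p>1$.*
- *(d) None of the bounds $O(\mathsf e(t))$ can be replaced by $o(\mathsf e(t))$.*

Theorem 3 strictly contains the main theorem of [NP] and its corollary. Theorems 1 and 2 remove linearity. In the nonlinear case we do not identify the optimal exponent. Necessity of (D) is asserted only for the uniform form of stability in Theorem 1.

### 1.3 Examples

By Gronwall's lemma, (D) is unchanged when arbitrary bounded Lipschitz functions are added to $b$ and $h$. Gronwall's lemma also shows that (D) holds if, for some matrix $S\succ0$ and constants $c,C>0$,
$$\langle x-x',S(b(x)-b(x'))\rangle\le-c|x-x'|^2+C\big(1+|h(x)-h(x')|^2\big). \tag{3}$$

1. **Linear models and their bounded perturbations.** If $F-JH$ is Hurwitz, solve $S(F-JH)+(F-JH)^TS=-2I$. Then $\langle z,SFz\rangle\le-\frac12|z|^2+C|Hz|^2$, which gives (3). Conversely, (D) and scaling give $|e^{FT}x|\le\theta|x|$ on the unobservable subspace, so $(F,H)$ is detectable.

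2. **One observed coordinate.** Let $h(x)=x_1$ and $b_i(x)=x_{i+1}+f_i(x_1,\dots,x_i)$, with $x_{d+1}=0$ and arbitrary Lipschitz $f_i$. Take $S$ from Example 1 for $f=0$. Following [GHO], let $D=\operatorname{diag}(\sigma^{-i})$ with $\sigma\ge1$, and $z=D(x-x')$. Then
$$\langle z,SD(b(x)-b(x'))\rangle\le\sigma\big(-\tfrac12|z|^2+Cz_1^2\big)+C'|z|^2,$$
with $C'$ independent of $\sigma$. For large $\sigma$, (3) holds with the matrix $DSD$.

3. **The two extreme cases.** Condition (3) holds for every Lipschitz $b$ if $|x-x'|\le C(1+|h(x)-h(x')|)$. It holds for every Lipschitz $h$ if $b$ is contracting at large distances.

Some moment condition is needed in Theorem 2(b). Take $d=1$, $b(x)=-x$ and $h=0$. Testing on $[-1,1]$ gives $\|\pi_t^\mu-\pi_t^0\|_{TV}\ge\frac13\mu(|x|\ge e^t)$, so an exponential rate forces a polynomial moment.

### 1.4 Method

We view the kernels of the Zakai equation from the position of the true signal. Under (D), conjugation by a Gaussian weight gives these kernels two-sided Gaussian bounds in both variables (Sections 3 and 5). Products of such kernels obey a deterministic ratio estimate (Section 4).

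The deterministic step uses three known ideas: the backward Markov representation of Del Moral and Guionnet [DG], the value function as a Lyapunov function as in [GMTT], and the Hairer–Mattingly proof of Harris' theorem [HM]. Related weighted contraction estimates appear in [GW, Ec].

Throughout, $C$ and $c$ are deterministic positive constants that may change from line to line. We let $L\ge1$ be a Lipschitz constant for $b$ and $h$.

## 2. Preliminaries

For a continuous path $w$ with $w_0=0$, let $\Psi_t(x,w)$ solve $\Psi_t=x+\int_0^tb(\Psi_s)ds+w_t$. Let $\mathsf E$ denote integration over an auxiliary Brownian path $w$. Put
$$\Lambda_t(x,w)=\exp\Big(\int_0^th(\Psi_s)\cdot dY_s-\frac12\int_0^t|h(\Psi_s)|^2ds\Big),\qquad \rho_t^x(f)=\mathsf E[f(\Psi_t)\Lambda_t].$$
The Kallianpur–Striebel formula [BC] gives
$$\pi_t^x=\frac{\rho_t^x}{\rho_t^x(1)},\qquad \mu_t(dx)\propto\rho_t^x(1)\,\mu(dx),\qquad \pi_t^\mu=\int\pi_t^x\,\mu_t(dx). \tag{4}$$
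For bounded $f$, the process $\mu_t(f)$ is a continuous $\mathbb P^\mu$-martingale.

**Lemma 4.** *For $E\in\mathcal Y_\infty$ and $p>1$,*
$$\mathbb P^{x'}(E)\le e^{C(p-1)|x-x'|^2}\,\mathbb P^x(E)^{1-1/p}.$$
*In particular, all the measures $\mathbb P^\mu$ have the same null sets in $\mathcal Y_\infty$.*

*Proof.* Under $\mathbb P^x$ let $X'_t=X_t+(1-t)_+(x'-x)$. Then $(X',Y)$ solves (1) with $W,V$ shifted by adapted drifts. These drifts are bounded by $C|x-x'|$ and vanish after time $1$. The Girsanov density that removes them has $L^p$ norm at most $e^{C(p-1)|x-x'|^2}$. Under the new measure $(X',Y)$ has law $\mathbb P^{x'}$. Apply Hölder's inequality. ∎

**Lemma 5.** *If $f\ge0$ and $\mu_s(f)<\infty$ a.s., then $\sup_{t\ge s}\mu_t(f)<\infty$ a.s.*

*Proof.* Under $\mathbb P^\mu$, the process $\mathbf 1_{\{\mu_s(f)\le N\}}\mu_t(f\wedge k)$, $t\ge s$, is a nonnegative martingale with mean at most $N$. Doob's inequality and $k\to\infty$ give
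$$\mathbb P^\mu\Big(\mu_s(f)\le N,\ \sup_{t\ge s}\mu_t(f)>R\Big)\le N/R .$$
Let $R\to\infty$, then $N\to\infty$, and use Lemma 4. ∎

## 3. Gaussian bounds around the true signal

Assume (D). The scaling $(X_t,Y_t)\mapsto T^{-1/2}(X_{Tt},Y_{Tt})$ preserves the form of (1), so we may take $T=1$. In this section $\|\cdot\|$ is the supremum norm on $[0,2]$. Gronwall's lemma gives
$$\|\Psi(y,w)-\Psi(y',w')\|\le e^{2L}\big(|y-y'|+\|w-w'\|\big). \tag{5}$$

For integers $n\ge0$ and $s\in[1,2]$, define $\Lambda_{n,s}(y,w)$ like $\Lambda_s(y,w)$, with $Y_{n+\cdot}-Y_n$ in place of $Y$. Let $\Lambda^*_{n,s}$ be the same exponential evaluated along the true path $X_{n+\cdot}$. Consider the kernel
$$K_{n,s}f(y)=\mathsf E\big[f(\Psi_s(y,w))\Lambda_{n,s}(y,w)\big]\big/\Lambda^*_{n,s}.$$
Let $t\ge1$ and $n=\lfloor t\rfloor$. By the Markov property and Fubini's theorem,
$$\rho_t^x\ \propto\ \delta_xK_{0,1}\cdots K_{n-2,1}K_{n-1,t-n+1}, \tag{6}$$
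with a factor independent of $x$. Below we construct the kernels simultaneously for all starting points, and we use (6) to fix the version of $\pi_t^x$. For each $\mu$, formula (4) then holds almost surely for all $t\ge1$, again by Fubini's theorem.

**Proposition 6.** *There are constants $a_0,A_0,M>0$ and $\theta'\in(0,1)$, depending only on $(b,h)$, and random variables $\xi_n\ge1$ with*
$$\mathbb P(\xi_0+\dots+\xi_{n-1}>Mn)\le e^{-n}, \tag{7}$$
*such that the following holds. Almost surely, for all $n$ and all $s\in[1,2]$, the kernel $K_{n,s}$ has a density satisfying, for all $u,v$,*
$$e^{-\xi_n-A_0(|u|^2+|v|^2)}\le K_{n,s}(X_n+u,X_{n+s}+v)\le \exp\big(\xi_n+\theta'a_0|u|^2-a_0e^{-2L(s-1)}|v|^2\big). \tag{8}$$

*Proof.* **Step 1: splitting the auxiliary noise.** Let $L_1=Le^{2L}$. Cut $[0,2]$ into intervals of length $1/m$, and let $z=(z_1,\dots,z_{2m})$ be the increments of $w$ over them. Write $w=\hat z+\beta$, where $\hat z$ is the piecewise linear interpolation. Then $\beta$ is a concatenation of Brownian bridges and is independent of $z$. The probability that $\|\beta\|>r$ is at most $4md\,e^{-2mr^2/d}$. We can therefore fix $m$ so large that
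$$e^{L/m}\le\tfrac32,\qquad \mathsf E\,e^{4L_1^2\|\beta\|^2}<\infty. \tag{9}$$

Fix $y$, $\beta$ and $z'=(z_2,\dots,z_{2m})$. By Gronwall's lemma, the map $z_1\mapsto\Psi_{1/m}-z_1$ has Lipschitz constant at most $e^{L/m}-1\le\frac12$. After time $1/m$ the increments of $w$ do not involve $z_1$, and the flow $\Psi_{1/m}\mapsto\Psi_s$ is bi-Lipschitz with constant $e^{2L}$. Hence
$$z_1\mapsto\Psi_s(y,\hat z+\beta)\ \text{ is a bi-Lipschitz bijection of }\mathbb R^d, \tag{10}$$
with constants uniform in $y,z',\beta$ and $s\in[1,2]$.

For fixed $\beta$, the integrand $h(\Psi_r(y,\hat z+\beta))$ is Lipschitz in $(y,z)$, uniformly in $r$. Kolmogorov's criterion gives a version of $\Lambda_{n,s}$ that is continuous in $(s,y,z)$ and jointly measurable in $(\beta,Y)$. We use this version.

**Step 2: a uniform bound on the stochastic integrals.** Condition on the whole signal $X$, under which $V$ is still a Brownian motion. For $\mathbf x=(u,z)\in\mathbb R^D$, where $D=d+2md$, put
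$$e_r=h(\Psi_r(X_n+u,\hat z+\beta))-h(X_{n+r}),$$
$$N_s(\mathbf x,\beta)=\int_0^se_r\cdot dV_{n+r},\qquad Q_s(\mathbf x,\beta)=\int_0^s|e_r|^2dr.$$
Then $\Lambda_{n,s}/\Lambda^*_{n,s}=\exp(N_s-\frac12Q_s)$. With suprema over $s\le2$ and $\mathbf j\in\mathbb Z^D$, define the nonnegative variables
$$R_0=\sup_{\mathbf j,s}\big(|N_s(\mathbf j,0)|-\tfrac18Q_s(\mathbf j,0)-|\mathbf j|\big),$$
$$R_1(\beta)=\sup_{\mathbf j,s}\ \sup_{\mathbf x\in\mathbf j+[0,1]^D}\big(|N_s(\mathbf x,\beta)-N_s(\mathbf j,0)|-|\mathbf j|\big).$$

The processes $\exp(\pm N/4-Q/32)$ are martingales. The maximal inequality and a sum over $\mathbf j$ give $\mathbb P(R_0>r\mid X)\le Ce^{-r/4}$.

To bound $R_1$, split the difference at $N_s(\mathbf j,\beta)$.

- By (5), $N(\mathbf x,\beta)-N(\mathbf x',\beta)$ has quadratic variation at most $C|\mathbf x-\mathbf x'|^2$. So $\mathbf x\mapsto N(\mathbf x,\beta)$ has sub-Gaussian increments in supremum norm. By Dudley's chaining bound [LT, Chapter 11], its oscillation on a unit cube has Gaussian tails, uniformly in the cube, $\beta$ and $X$.
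- The martingale $N(\mathbf j,\beta)-N(\mathbf j,0)$ has quadratic variation at most $2L_1^2\|\beta\|^2$. By the reflection principle, its supremum norm $S$ satisfies $\mathbb E[e^{2S}\mid X]\le4e^{4L_1^2\|\beta\|^2}$.

Cauchy–Schwarz and a sum over $\mathbf j$ give $\mathbb E[e^{R_1(\beta)}\mid X]\le Ce^{2L_1^2\|\beta\|^2}$. Set
$$R(\beta)=R_1(\beta)+2L_1^2\|\beta\|^2,\qquad \zeta_n=R_0+\log\mathsf E\,e^{R(\beta)}.$$
By (9) and Cauchy–Schwarz,
$$\mathbb E[e^{\zeta_n/10}\mid X]\le C. \tag{11}$$

For $\mathbf x\in\mathbf j+[0,1]^D$, (5) gives $Q_s(\mathbf j,0)\le2Q_s(\mathbf x,\beta)+C+8L_1^2\|\beta\|^2$. Consequently, for all $\mathbf x$ and $s\le 2$,
$$|N_s(\mathbf x,\beta)|\le\tfrac14Q_s(\mathbf x,\beta)+R_0+R(\beta)-\|\beta\|^2+2|u|+2|z|+C. \tag{12}$$

**Step 3: using detectability.** Put
$$v_s=\Psi_s(X_n+u,w)-X_{n+s},\qquad \omega_n=\|W_{n+\cdot}-W_n\|,\qquad \mathcal E=Q_1+|z|^2+\|\beta\|^2.$$
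By (5), the two paths in $v_s$ stay within $C(\omega_n+\|w\|)$ of the noiseless trajectories started at $X_n+u$ and $X_n$. Hence (D) yields
$$|v_1|\le\theta|u|+C(1+\omega_n+\mathcal E^{1/2}).$$
Gronwall's lemma on $[1,s]$ gives the same bound for $e^{-L(s-1)}|v_s|$. Square it, using $(x+y)^2\le x^2/\theta+y^2/(1-\theta)$. For a small constant $a_0>0$ we obtain
$$-\tfrac14\mathcal E\le\theta a_0|u|^2-a_0e^{-2L(s-1)}|v_s|^2+\tfrac14(1+\omega_n^2). \tag{13}$$

**Step 4: the density.** Let $g$ be the Gaussian density of $z$. By (10) we can change variables from $z_1$ to $v=v_s$:
$$K_{n,s}(X_n+u,X_{n+s}+v)=\mathsf E_\beta\int g(z)\,e^{N_s-Q_s/2}\,J^{-1}\,dz'.$$
Here $z_1$ is determined by $v_s=v$, and the Jacobian $J$ lies in $[c,C]$. On the null set where $J$ is undefined, set $J=1$.

For the upper bound, (12), $Q_s\ge Q_1$ and $g(z)\le Ce^{-|z|^2/2}$ show that the integrand is at most
$$C\exp\big(R_0+R(\beta)+2|u|-\tfrac14\mathcal E-\tfrac18|z'|^2\big).$$
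Fix $\theta'\in(\theta,1)$, so that $2|u|\le(\theta'-\theta)a_0|u|^2+C$. Insert (13) and integrate. This proves the upper bound in (8) with $\xi_n=\zeta_n+C(1+\omega_n^2)$.

For the lower bound, (5) and (10) give
$$|z_1|+Q_s^{1/2}\le C\big(|u|+|v|+|z'|+\|\beta\|+\omega_n\big).$$
By (12), the density is therefore at least
$$\mathsf E_{z',\beta}\exp\big(-R_0-R(\beta)-C(1+|u|^2+|v|^2+|z'|^2+\|\beta\|^2+\omega_n^2)\big).$$
Jensen's inequality and $\mathsf ER\le\log\mathsf Ee^R$ give the lower bound in (8), after enlarging the constant in $\xi_n$.

**Step 5: summation.** Given $X$, the variable $\zeta_n$ depends only on the increments of $V$ on $[n,n+2]$. So the $\zeta_n$ with indices of equal parity are conditionally independent. Likewise, the $\omega_n$ with indices of equal parity are i.i.d. with Gaussian tails. Hölder's inequality over these four families, together with (11), gives $\mathbb E\exp(c\sum_{k<n}\xi_k)\le e^{Cn}$. Markov's inequality gives (7). ∎

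## 4. A deterministic ratio estimate

**Proposition 7.** *Let $0<a\le A$ and $M\ge1$. There are $C,\gamma>0$, depending only on $d,a,A,M$, with the following property. Let $G_0,\dots,G_{n-1}$ be Borel kernels on $\mathbb R^d$ such that*
$$e^{-\xi_k-A(|u|^2+|v|^2)}\le G_k(u,v)\le e^{\xi_k-a(|u|^2+|v|^2)}, \tag{14}$$
*where $\xi_k\ge1$ and $\sum_{k<n}\xi_k\le Mn$. Let $G=G_0\cdots G_{n-1}$ and $\bar G(u,v)=G(u,v)/\int G(u,v')dv'$. Then*
$$\left|\log\frac{\bar G(u,v)}{\bar G(0,v)}\right|\le Ce^{-\gamma n}(1+|u|^2+|v|^2)\qquad\text{for all }u,v.$$

Put $\kappa=a/(2A)$. For $\eta\ge0$, let $\mathcal C(\eta)$ be the convex set of Borel functions $\psi$ with
$$a|u|^2\le\psi(u)\le\eta+A|u|^2 .$$
For $\psi\in\mathcal C(\eta)$, put $I=\int e^{-\psi(v)-a|v|^2}dv$ and define
$$T_k\psi=-\log\frac{G_ke^{-\psi}}{e^{\xi_k}I},\qquad P_k^\psi(u,dv)=\frac{G_k(u,v)\,e^{T_k\psi(u)-\psi(v)}}{e^{\xi_k}I}\,dv .$$
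Then $P_k^\psi$ is a Markov kernel. Let $\mathsf n$ be the probability measure with density proportional to $e^{-2A|v|^2}$.

**Lemma 8.** *There are constants $C_1,C$, depending only on $d,a,A$, such that for $\psi\in\mathcal C(\eta)$:*

1. *$T_k\psi\in\mathcal C((1-\kappa)\eta+C_1\xi_k)$;*
2. *$P_k^\psi\psi\le(1-\kappa)T_k\psi+C(\eta+\xi_k)$;*
3. *$P_k^\psi(u,\cdot)\ge\exp\big(-C(\eta+\xi_k)-T_k\psi(u)/\kappa\big)\,\mathsf n$.*

*Proof.* Let $J=\int e^{-\psi-A|v|^2}dv$, so that $ce^{-\eta}\le J\le I\le C$. Since $\psi\ge0$,
$$e^{-\psi-a|v|^2}\le\big(e^{-\psi-A|v|^2}\big)^\kappa e^{-a|v|^2/2}.$$
Hölder's inequality gives $I\le CJ^\kappa$, and hence $I/J\le Ce^{(1-\kappa)\eta}$. By (14),
$$a|u|^2\le T_k\psi(u)\le2\xi_k+\log(I/J)+A|u|^2 .$$
This proves part 1.

By (14) and $I\ge ce^{-\eta}$, we have $P_k^\psi e^\psi(u)\le C\exp(T_k\psi(u)-a|u|^2+\eta)$. Part 1 gives $a|u|^2\ge\kappa(T_k\psi(u)-\eta-C_1\xi_k)$. Jensen's inequality now proves part 2.

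Finally, the density of $P_k^\psi(u,\cdot)$ is at least $c\exp(-2\xi_k-\eta-A|u|^2-2A|v|^2)$, and $A|u|^2\le T_k\psi(u)/\kappa$. This proves part 3. ∎

*Proof of Proposition 7.* Fix $u,v$, and let $\Delta$ be the logarithm to be estimated.

**Step 1: reduction to a Markov chain.** Put
$$\eta_k=C_1\sum_{j=k}^{n-1}(1-\kappa)^{j-k}\xi_j+A(1-\kappa)^{n-1-k}|v|^2 .$$
Consider the two functions
$$\psi^1_{n-1}=\xi_{n-1}-\log G_{n-1}(\cdot,v),\qquad \psi^0_{n-1}=\xi_{n-1}-\log\frac{\int G_{n-1}(\cdot,v')dv'}{\int e^{-a|v'|^2}dv'}.$$
After enlarging $C_1$, both belong to $\mathcal C(\eta_{n-1})$. Define $\psi_k^i=T_k\psi^i_{k+1}$ backwards. By Lemma 8, $\psi_k^i\in\mathcal C(\eta_k)$.

Let $\ell=\lfloor(n-1)/2\rfloor$ and $B_v=(1-\kappa)^{n/2}|v|^2$. Summing the geometric series gives
$$\sum_{k\le\ell}\eta_k\le C(n+B_v). \tag{15}$$

For $\sigma\in[0,1]$, let $\psi_\ell=\sigma\psi^1_\ell+(1-\sigma)\psi^0_\ell\in\mathcal C(\eta_\ell)$ and $f_\sigma=\log(G_0\cdots G_{\ell-1}e^{-\psi_\ell})$. The function $\log\bar G(\cdot,v)$ differs from $f_1-f_0$ by a constant.

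For $k<\ell$, set $\psi_k=T_k\psi_{k+1}\in\mathcal C(\eta_k)$ and $P_k=P_k^{\psi_{k+1}}$. Let $g=\psi^0_\ell-\psi^1_\ell$, so that $|g|\le\eta_\ell+A|\cdot|^2\le\eta_\ell+\psi_\ell/\kappa$. The Gaussian bounds justify differentiating under the integral, which gives $\partial_\sigma f_\sigma=P_0\cdots P_{\ell-1}g$. Thus
$$\Delta=\int_0^1\big(P_0\cdots P_{\ell-1}g(u)-P_0\cdots P_{\ell-1}g(0)\big)\,d\sigma .$$

For each $\sigma$, let $U,U'$ be chains with kernels $P_k$, started at $u$ and $0$ and maximally coupled at each step. In particular, they stay together once they meet. Let $\mathbf E$ denote expectation for this coupling, and put $S_k=\psi_k(U_k)+\psi_k(U'_k)\ge0$. Then
$$|\Delta|\le\sup_\sigma\mathbf E\big[\mathbf 1_{\{U_\ell\ne U'_\ell\}}(2\eta_\ell+S_\ell/\kappa)\big],\qquad S_0\le2\eta_0+A|u|^2. \tag{16}$$
Let $c_k=C(\eta_{k+1}+\xi_k)$ with $C$ large. Conditionally on the chains up to time $k$, Lemma 8 gives
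$$\mathbf E_kS_{k+1}\le(1-\kappa)S_k+c_k,\qquad \mathbf P_k(U_{k+1}=U'_{k+1})\ge e^{-c_k-S_k/\kappa}. \tag{17}$$
By (15), $\sum_{k<\ell}c_k\le C(n+B_v)$.

**Step 2: the case $B_v\ge1$ or $n\le2$.** Drop the indicator in (16) and iterate the first inequality of (17):
$$|\Delta|\le C\big(n+B_v+(1-\kappa)^{n/2}|u|^2\big).$$
This suffices when $n\le2$. When $B_v\ge1$ we have $n\le nB_v$, so
$$|\Delta|\le Cn(1-\kappa)^{n/2}(|u|^2+|v|^2).$$

**Step 3: the case $B_v<1$ and $n\ge3$.** Now $\ell\ge n/4$, and $\sum_{k<\ell}c_k\le M'\ell$ for a constant $M'$. Call $k<\ell$ *good* if $c_k\le2M'$. At least $\ell/2$ indices are good. Set
$$R=8M'/\kappa,\qquad \delta=e^{-2M'-R/\kappa},\qquad \Gamma=R/\delta\ge R,\qquad D_k=\mathbf 1_{\{U_k\ne U'_k\}}(\Gamma+S_k).$$
On $\{U_k\ne U_k'\}$, (17) gives
$$\mathbf E_kD_{k+1}\le\Gamma+S_k+c_k-\big(\kappa S_k+R\,\mathbf 1_{\{k\text{ good},\ S_k\le R\}}\big).$$
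Suppose $k$ is good. Treating the cases $S_k\le R$ and $S_k>R$ separately, we see that the bracket is at least
$$\frac{\kappa R}{\Gamma+R}(\Gamma+S_k)\ge\frac{4M'}{\Gamma}(\Gamma+S_k).$$
Hence, for every $k<\ell$,
$$\mathbf E_kD_{k+1}\le D_k\exp\Big(\frac{c_k-4M'\mathbf 1_{\{k\text{ good}\}}}{\Gamma}\Big).$$
Iterating gives $\mathbf ED_\ell\le e^{-M'\ell/\Gamma}D_0$. Since $\eta_0,\eta_\ell\le Cn$, (16) yields
$$|\Delta|\le Cn^2e^{-M'n/(4\Gamma)}(1+|u|^2).$$

In both cases, the polynomial factor in $n$ is absorbed by decreasing the exponent. ∎

## 5. Proofs of Theorems 1 and 2

### 5.1 The ratio estimate

Assume (D) with $T=1$. Fix $a_1\in(\theta'a_0,a_0)$. For $t\ge1$ and $n=\lfloor t\rfloor$, define
$$G_k(u,v)=e^{-a_1|u|^2}K_{k,1}(X_k+u,X_{k+1}+v)\,e^{a_1|v|^2}\qquad(k\le n-2),$$
$$G_{n-1}(u,v)=e^{-a_1|u|^2}K_{n-1,t-n+1}(X_{n-1}+u,X_t+v).$$
By (8), these kernels satisfy (14) with constants $a,A$ depending only on the model. The weights telescope in the product, so (6) gives
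$$\pi_t^x(y)=\bar G(u,v),\qquad u=x-X_0,\quad v=y-X_t .$$
We keep this meaning of $u$ and $v$. Write $q_t=\pi_t^{X_0}$ and $\Xi_n=\sum_{k<n}\xi_k$. Let $\varepsilon=\varepsilon_t=Ce^{-\gamma t}$ dominate the factor in Proposition 7; we may assume $\gamma\le1$.

Fix a large deterministic $t_0$. Let $\tau$ be the least integer $N\ge t_0$ such that $\Xi_n\le Mn$ for all $n\ge N$. By (7), $\mathbb P(\tau>t)\le Ce^{-t}$. For $t\ge\tau$, Proposition 7 gives
$$\big|\log\big(\pi_t^x(y)/q_t(y)\big)\big|\le\varepsilon(1+|u|^2+|v|^2). \tag{18}$$
This proves (2).

### 5.2 Integrated bounds

Integrating (14) directly and using $\Xi_n\ge n$, we get for every $t\ge1$
$$\pi_t^x(y)\le\exp\big(C\Xi_n+A|u|^2-a|v|^2\big). \tag{19}$$

We need one elementary fact. If a probability density satisfies $f(v)\le\exp(\varrho-a|v|^2/2)$ with $\varrho\ge1$, then $\int e^{a|v|^2/4}f\le Ce^\varrho$. By Jensen's inequality, $\int e^{a|v|^2/(4\varrho)}f\le C$. Therefore
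$$\int|v|^re^{\delta|v|^2}f(v)\,dv\le C_r\varrho^{r/2}\qquad\text{for }r\ge0,\ 0\le\delta\le a/(8\varrho). \tag{20}$$

Let $t\ge\tau$ and $\vartheta=\varepsilon(1+|u|^2)$. By (19), the bound (20) applies to $q_t$ with $\varrho=Ct$. Choose $t_0$ so that $\varepsilon\le\min(1,a/(8Ct))$ for $t\ge t_0$. By (18), the bound (20) then applies to $\pi_t^x$ with $\varrho=Ct+\vartheta$. We claim that
$$\int|v|^r|\pi_t^x-q_t|\,dy\le\begin{cases}C_r\,t^{1+r/2}\,\vartheta,&\vartheta\le1,\\ C_r\,(t\vartheta)^{r/2},&\vartheta>1.\end{cases} \tag{21}$$
If $\vartheta\le1$, then (18) gives $|\pi_t^x/q_t-1|\le e\,\vartheta(1+|v|^2)e^{\varepsilon|v|^2}$, and we integrate against $q_t$. If $\vartheta>1$, we bound the moments of the two densities separately.

Recall that $\mathcal W_p(\rho,\rho')^p\le2^{p-1}\int|y-y_0|^p\,d|\rho-\rho'|$ for any point $y_0$ [Vi, Theorem 6.15]. Combining (21) with (4), we obtain for $t\ge\tau$ and $p\ge1$
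$$\|\pi_t^\mu-q_t\|_{TV}\le C\int\min\{1,\,t\varepsilon(1+|u|^2)\}\,\mu_t(dx), \tag{22}$$
$$\mathcal W_p(\pi_t^\mu,q_t)^p\le C_p\,t^{1+p/2}\varepsilon^{1/2}\int(1+|u|)^p\,\mu_t(dx). \tag{23}$$

### 5.3 Proof of Theorem 2

**(a)** Choose $f\ge0$ that tends to infinity at infinity and has $\mu(f)<\infty$. By Lemma 5, the family $(\mu_t)_{t\ge0}$ is almost surely tight. Since $t\varepsilon\to0$, the right side of (22) tends to zero. The same holds for $\nu$.

**(b), (c)** Use (22) with $\min(1,s)\le s^{r/2}$ for (b), and (23) for (c). Lemma 5 bounds the moments of $\mu_t$ and $\nu_t$ for large $t$.

**(d)** Put $u'=x'-X_0$. By (18) and (20),
$$\mathrm{KL}(\pi_t^x|\pi_t^{x'})\le C\varepsilon(t+|u|^2+|u'|^2).$$
Integrate against $\mu_t\otimes\nu_t$, and use joint convexity of relative entropy and Lemma 5.

**(e)** By Lemma 5, $\mu_t(e^{\delta|u|^2})$ is bounded for large $t$, for some $\delta>0$. Once $\varepsilon\le\delta$, Jensen's inequality gives $\mu_t(e^{\varepsilon|u|^2})\le e^{Z\varepsilon}$ and $\mu_t(e^{-\varepsilon|u|^2})\ge e^{-Z\varepsilon}$, with a finite random constant $Z$. By (4) and (18), after enlarging $Z$,
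$$|\log(\pi_t^\mu/q_t)|\le Z\varepsilon(1+|v|^2),$$
and likewise for $\nu$. Hence
$$\chi_p(\pi_t^\mu|\pi_t^\nu)^p\le\int\big(2Z\varepsilon(1+|v|^2)\big)^pe^{(2p+1)Z\varepsilon(1+|v|^2)}q_t\,dy .$$
By (20), this is $O((t\varepsilon)^p)$.

**Convergence in expectation.** Suppose $\mu(|x|^r)<\infty$ with $0<r\le2$, and let $E_t=\{\mu_t(|x|^r)>e^{\gamma rt/4}\}$. Then $\mathbb P^\mu(E_t)\le Ce^{-\gamma rt/4}$.

Fix a ball of $\mu$-measure at least $\frac12$. It contains a point $x$ with $\mathbb P^x(E_t)\le2\mathbb P^\mu(E_t)$. Apply Lemma 4 with $p$ close to $1$, and integrate over $x'$ against the sub-Gaussian law $\lambda$. This gives $\mathbb P(E_t)\le Ce^{-ct}$.

Outside $E_t\cup\{\tau>t\}$, (22) gives
$$\|\pi^\mu_t-q_t\|_{TV}\le C(t\varepsilon)^{r/2}\big(1+|X_0|^r+e^{\gamma rt/4}\big).$$
So $\mathbb E\|\pi^\mu_t-q_t\|_{TV}$ decays exponentially, and likewise for $\nu$. ∎

### 5.4 The equivalence in Theorem 1

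**Sufficiency.** Under $\mathbb P^x$ we have $q_t=\pi_t^x$. On $\{\tau\le t\}$, (23) gives
$$\mathcal W_1(\pi_t^x,\pi_t^{x'})\le Ct^{3/2}\varepsilon^{1/2}(1+|x-x'|).$$
In all cases, (19) and (20) give $\mathcal W_1(\pi_t^x,\pi_t^{x'})\le C(\Xi_n+|x-x'|^2)^{1/2}$. We have $\mathbb E\,\Xi_n\le Cn$ by (11). By Cauchy–Schwarz, the event $\{\tau>t\}$ contributes at most $C(t+|x-x'|^2)^{1/2}e^{-t/2}$ to the expectation. No constant depends on $x$, so statement 2 follows.

**Necessity.** We first show, without assuming (D), that for every $T>0$
$$\mathbb E^x\int|y-\varphi_Tx'|^2\,\pi_T^{x'}(dy)\le C_T\big(1+O_T(x,x')^2\big). \tag{24}$$
Let $\|w\|$ now denote the supremum norm on $[0,T]$, and put
$$r_t=h(\Psi_t(x',w))-h(\varphi_tx'),\qquad e_t=h(X_t)-h(\varphi_tx').$$
By Gronwall's lemma,
$$|\Psi_t(x',w)-\varphi_tx'|+|r_t|\le C_T\|w\|,\qquad \mathbb E^x\|e\|_{L^2}^2\le2O_T(x,x')^2+C_T.$$
Up to a factor independent of $w$, the likelihood $\Lambda_T(x',w)$ equals $e^{\Theta(w)}$, where
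$$\Theta=\int_0^Tr\cdot dV-\frac12\int_0^T|r|^2dt+\int_0^Tr\cdot e\,dt .$$

Choose $\delta>0$ with $\mathsf Ee^{2\delta\|w\|^2}<\infty$. Two applications of Jensen's inequality give
$$\delta\,\frac{\mathsf E[\|w\|^2e^\Theta]}{\mathsf Ee^\Theta}\le\log\mathsf Ee^{\Theta+\delta\|w\|^2}-\mathsf E\Theta .$$
Take $\mathbb E^x$ of both sides. We use $|\int r\cdot e|\le\delta\|w\|^2+C_T\|e\|_{L^2}^2$ and the fact that $\exp(\int r\cdot dV-\frac12\int|r|^2)$ has mean one for each $w$. By Jensen's inequality, the first term on the right has expectation at most
$$C_T\mathbb E^x\|e\|_{L^2}^2+\log\mathsf Ee^{2\delta\|w\|^2}.$$
The term $-\mathsf E\Theta$ has expectation at most $C_T(1+\mathbb E^x\|e\|^2_{L^2})$. This proves (24).

Now assume statement 2, and choose $T\ge t_0$ with $Ce^{-cT}\le\frac12$. The triangle inequality gives
$$|\varphi_Tx-\varphi_Tx'|\le\mathcal W_1(\delta_{\varphi_Tx},\pi_T^x)+\mathcal W_1(\pi_T^x,\pi_T^{x'})+\mathcal W_1(\pi_T^{x'},\delta_{\varphi_Tx'}).$$
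Take $\mathbb E^x$ and apply (24) to the pairs $(x,x)$ and $(x,x')$. The result is (D) with $\theta=\frac12$. ∎

## 6. Proof of Theorem 3

We use the Gaussian mixture formula of Beneš and Karatzas [BK]; see also [NP, Appendix A]. Define
$$\dot P_t=FP_t+P_tF^T+I-P_tH^THP_t,\qquad P_0=0,$$
$$\dot\Phi_t=(F-P_tH^TH)\Phi_t,\qquad\Phi_0=I,\qquad \mathcal I_t=\int_0^t\Phi_s^TH^TH\Phi_s\,ds .$$
There are processes $m_t,\zeta_t$, depending only on $Y$, such that
$$\pi_t^x=N(m_t+\Phi_tx,P_t),\qquad \mu_t(dx)\propto\exp\big(\zeta_t\cdot x-\tfrac12x^T\mathcal I_tx\big)\mu(dx). \tag{25}$$
It is classical that $P_t\to\Sigma$ and that $F_*$ is Hurwitz [Wo]. Thus $\Phi_t$ decays exponentially, and $\mathcal I_t$ increases to a finite limit $\mathcal I$.

**Two identities.** Let $C_t=(\Sigma^{-1}+\mathcal I_t)^{-1}$. For the prior $N(x_0,\Sigma)$, the Kalman–Bucy mean is affine in $x_0$ with linear part $e^{F_*t}$. By (25), this linear part also equals $\Phi_tC_t\Sigma^{-1}$. Hence (compare [BD])
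$$\Phi_t=e^{F_*t}(I+\Sigma\mathcal I_t),\qquad\text{so}\qquad\|\Phi_t\|\le C\mathsf e(t). \tag{26}$$

The algebraic Riccati equation gives $F_*\Sigma=\Sigma B^T$ and $B\Sigma+\Sigma B^T=-I-\Sigma H^TH\Sigma$. Therefore $\Phi_tC_t=\Sigma e^{B^Tt}$, and
$$\dot C_t=-e^{Bt}\Sigma H^TH\Sigma e^{B^Tt},\qquad C_0=\Sigma=\int_0^\infty e^{Bt}(I+\Sigma H^TH\Sigma)e^{B^Tt}dt .$$
Integrating gives $C_\infty=Q_\infty$, that is, $\mathcal I=Q_\infty^{-1}-\Sigma^{-1}$.

**The tail condition.** The matrix in (T) equals $(1-\beta^{-1})Q_\infty^{-1}-\mathcal I$. Linear terms in the exponent can be absorbed by decreasing the positive quadratic part. So (T) is equivalent to
$$\int\exp\big(\delta|x|^2-\tfrac12x^T\mathcal Ix\big)\mu(dx)<\infty\qquad\text{for some }\delta>0. \tag{27}$$
If (27) holds, choose $s$ with $\mathcal I-\mathcal I_s\preceq\delta I$. Then (25) gives $\mu_s(e^{\delta|x|^2/4})<\infty$. Conversely, if some $\mu_s$ is sub-Gaussian, then (27) follows from $\mathcal I_s\preceq\mathcal I$. Thus (T) characterizes $\mathcal G$.

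**(a)** For large $t$, the matrices $P_t^{-1}$ are bounded. By (25),
$$\|\pi_t^x-\pi_t^0\|_{TV}\le C|\Phi_tx|^r,\qquad \mathcal W_p(\pi_t^\mu,\pi_t^0)\le\|\Phi_t\|\,\mu_t(|x|^p)^{1/p}.$$
Now use (4), (26) and Lemma 5.

**(b)** Put $R_t^\mu=d\pi_t^\mu/d\pi_t^0$. Then $R_t^x=\exp(\eta\cdot g-\frac12|\eta|^2)$, where $\eta=P_t^{-1/2}\Phi_tx$ and $g$ is standard Gaussian under $\pi_t^0$. For each $k<\infty$, the norms in $L^k(\pi_t^0)$ satisfy
$$\|R_t^x-1\|_k\le C_k|\eta|e^{C_k|\eta|^2},\qquad\|1/R_t^x\|_k\le e^{C_k|\eta|^2}.$$
By convexity, $1/R_t^\nu\le\int(1/R_t^x)\,\nu_t(dx)$. For $\mu,\nu\in\mathcal G$, Minkowski's inequality, (26) and Lemma 5 therefore give
$$\|R_t^\mu-R_t^\nu\|_k=O(\mathsf e(t)),\qquad \|1/R_t^\nu\|_k=O(1).$$
Apply Cauchy–Schwarz to $\chi_p(\pi_t^\mu|\pi_t^\nu)^p=\int|R_t^\mu-R_t^\nu|^p(R_t^\nu)^{1-p}\,d\pi_t^0$.

**(c)** Suppose the divergence is finite for some $t>0$ and $p>1$. The reference filter is Gaussian, so Hölder's inequality gives $\pi_t^\mu(e^{\delta|y|^2})<\infty$ for some $\delta>0$. By (25) and Jensen's inequality, $\int e^{\delta|m_t+\Phi_tx|^2}\mu_t(dx)<\infty$. Since $\Phi_t$ is invertible, $\mu_t$ is sub-Gaussian. This implies (27), and hence (T).

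**(d)** Take $\mu=N(e_i,\Sigma)$ and $\nu=N(0,\Sigma)$, where $e_i$ is a coordinate vector. The two filters are Gaussian with covariance $\Sigma$, and their means differ by $e^{F_*t}e_i$. For large $t$, each distance considered is at least $c|e^{F_*t}e_i|$. Since $\max_i|e^{F_*t}e_i|\ge\mathsf e(t)/\sqrt d$, the distance cannot be $o(\mathsf e(t))$ for all $i$. ∎

## References

- [At] R. Atar, Exponential stability for nonlinear filtering of diffusion processes in a noncompact domain, *Ann. Probab.* 26 (1998).
- [BC] A. Bain, D. Crisan, *Fundamentals of Stochastic Filtering*, Springer, 2009.
- [BD] A. N. Bishop, P. Del Moral, An explicit Floquet-type representation of Riccati aperiodic exponential semigroups, *Internat. J. Control* 94 (2021).
- [BK] V. E. Beneš, I. Karatzas, Estimation and control for linear, partially observable systems with non-Gaussian initial distribution, *Stochastic Process. Appl.* 14 (1983).
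- [BR] V. B. Bui, S. Rubenthaler, Stability of the optimal filter in continuous time: beyond the Beneš filter, arXiv:1604.03345.
- [DG] P. Del Moral, A. Guionnet, On the stability of interacting processes with applications to filtering and genetic algorithms, *Ann. Inst. H. Poincaré Probab. Statist.* 37 (2001).
- [DGLM] R. Douc, E. Gassiat, B. Landelle, E. Moulines, Forgetting of the initial distribution for nonergodic hidden Markov chains, *Ann. Appl. Probab.* 20 (2010).
- [Ec] S. Eckstein, Hilbert's projective metric for functions of bounded growth and exponential convergence of Sinkhorn's algorithm, arXiv:2311.04041.
- [GHO] J.-P. Gauthier, H. Hammouri, S. Othman, A simple observer for nonlinear systems: applications to bioreactors, *IEEE Trans. Automat. Control* 37 (1992).
- [GMTT] G. Grimm, M. J. Messina, S. E. Tuna, A. R. Teel, Model predictive control: for want of a local control Lyapunov function, all is not lost, *IEEE Trans. Automat. Control* 50 (2005).
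- [GW] M. Gerber, N. Whiteley, Stability with respect to initial conditions in V-norm for nonlinear filters with ergodic observations, *J. Appl. Probab.* 54 (2017).
- [HM] M. Hairer, J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, *Progr. Probab.* 63, Birkhäuser, 2011.
- [KV] M. L. Kleptsyna, A. Yu. Veretennikov, On discrete time ergodic filters with wrong initial data, *Probab. Theory Related Fields* 141 (2008).
- [LT] M. Ledoux, M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.
- [Me] P. G. Mehta, Duality theory for filter stability in hidden Markov models, arXiv:2610.15085.
- [NP] M. V. H. Nguyen, S. Park, A PDE approach to quantitative asymptotic stability of the optimal filter in the linear detectable setting, arXiv:2610.02850.
- [OP] D. Ocone, E. Pardoux, Asymptotic stability of the optimal filter with respect to its initial condition, *SIAM J. Control Optim.* 34 (1996).
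- [St] W. Stannat, Stability of the filter equation for a time-dependent signal on $\mathbb R^d$, *Appl. Math. Optim.* 52 (2005).
- [SW] E. D. Sontag, Y. Wang, Output-to-state stability and detectability of nonlinear systems, *Systems Control Lett.* 29 (1997).
- [vH1] R. van Handel, Observability and nonlinear filtering, *Probab. Theory Related Fields* 145 (2009).
- [vH2] R. van Handel, Uniform observability of hidden Markov models and filter stability for unstable signals, *Ann. Appl. Probab.* 19 (2009).
- [vH3] R. van Handel, The stability of conditional Markov processes and Markov chains in random environments, *Ann. Probab.* 37 (2009).
- [Vi] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
- [Wh] N. Whiteley, Dimension-free Wasserstein contraction of nonlinear filters, arXiv:1708.01582.
- [Wo] W. M. Wonham, On a matrix Riccati equation of stochastic control, *SIAM J. Control* 6 (1968).
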